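\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\des}{des}

\begin{document}
\title[Unimodality for lattice path matroid polytopes]{Lattice path matroid polytopes: unimodality of the $h^*$-vector in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every lattice path matroid polytope of sufficiently large dimension has a unimodal $h^*$-vector. Thus the conjecture of De Loera, Haws and K\"oppe holds for all but finitely many of these polytopes, with no restriction on the rank or on the shape of the diagram. We also locate the mode and determine the limit laws of the $h^*$-vector.
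\end{abstract}

\maketitle

\section{Introduction}

Our matroid terminology is that of~\cite{Ox}. The incidence vectors of the bases of a matroid $M$ are the vertices of its \emph{basis polytope} $P_M$. If $P$ is a lattice polytope of dimension $d$ and $L_P(t)$ counts the integer points of $tP$, then
$$\sum_{t\ge0}L_P(t)z^t=\frac{h^*_P(z)}{(1-z)^{d+1}}$$
for a polynomial $h_P^*$ with nonnegative coefficients. These form the \emph{$h^*$-vector} of $P$. A sequence is \emph{unimodal} if no strict decrease is followed later by a strict increase. A \emph{mode} is an index of a largest term.

De Loera, Haws and K\"oppe~\cite[Conjecture 2]{DHK} conjectured that the $h^*$-vector of $P_M$ is unimodal for every matroid $M$. Knauer, Mart\'inez-Sandoval and Ram\'irez Alfons\'in~\cite{KMR} took up this question for the \emph{lattice path matroids} (LPMs) of Bonin, de Mier and Noy~\cite{BMN}, a class containing all uniform and all Schubert matroids. They settled it for the snakes $S(a,b)$ and $S(a,\dots,a)$. The $h^*$-vectors of LPMs were studied further in~\cite{BKV}, and Ferroni, Morales and Panova~\cite{FMP} proved that the Ehrhart polynomials of LPMs have positive coefficients.

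Unimodality has been established for several other special families. Among them are minimal matroids~\cite{Fer22}, wheels and whirls~\cite{CF}, and all matroids of rank or corank two~\cite{Fu}. Adiprasito and Zhang treated uniform matroids of rank three, and those of fixed rank on sufficiently many elements (see~\cite[Section 1]{Fu}). Torres~\cite{Tor} strengthened the result for $S(2,\dots,2)$ to real-rootedness. Two natural routes to the general conjecture are closed: the $h^*$-polynomial of a matroid need not be real-rooted~\cite{Fu}, and the integer decomposition property does not imply unimodality~\cite{Fer26}.

In this paper we show that \emph{there is an absolute constant $d_0$ such that the $h^*$-vector of $P_M$ is unimodal for every LPM $M$ with $\dim P_M\ge d_0$} (Theorem~\ref{thm:main}). We do not compute $d_0$, so finitely many LPM polytopes remain undecided.

In Section~\ref{sec:lpm} we write $h^*_{P_M}$ as a sum of polynomials attached to the snakes inside the diagram of $M$. In Section~\ref{sec:zig} we show that each summand is log-concave (Theorem~\ref{thm:ulc}) and approximate it in terms of the lengths of the straight parts of the snake. A sum of log-concave sequences can have many peaks. However, we prove in Section~\ref{sec:typ} that nearly all of the volume lies in summands with nearly the same mean (Theorem~\ref{thm:conc}).

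In Section~\ref{sec:uni} this gives unimodality near the mean (Proposition~\ref{prop:local}). The lower tail consists of very small coefficients, about which limit theorems say nothing directly. We handle it by a stopping argument: to compare $h^*_k$ with $h^*_{k+1}$, we keep cutting the diagram until each part either is a single snake or has its own mean close to $k$. Section~\ref{sec:end} discusses what remains open.

Throughout, $C$ and the constants in $O(\cdot)$ are absolute unless a parameter has been fixed. We write $h(k)$ or $h_k$ for the coefficient of $z^k$ in $h$.

\section{Lattice path matroids and zig-zag posets}\label{sec:lpm}

Let $M=M[U,L]$ be an LPM whose lower and upper paths have $\ell_i$ and $u_i$ north steps among their first $i$ steps. As coordinates on $P_M$ we take the partial sums $y_i$ of the usual ones. By~\cite[Theorems 3.3 and 3.4]{KMR}, $P_M$ is then given by $\ell_i\le y_i\le u_i$ and $0\le y_{i+1}-y_i\le1$.

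Discard the coordinates with $\ell_i=u_i$. The others fall into \emph{blocks} of consecutive indices. We renumber them $1,\dots,d$ and call $i,i+1$ \emph{linked} if they lie in one block. At both ends of a block $u_i=\ell_i+1$, and the inequality involving the discarded neighbor is redundant. Hence $d=\dim P_M$ and
$$P_M=\{y\in\R^d:\ \ell_i\le y_i\le u_i,\ \ 0\le y_{i+1}-y_i\le 1\text{ for linked }i,i+1\}.$$

A \emph{zig-zag poset} is a poset $Z$ on $\{1,\dots,d\}$ whose cover relations join only consecutive integers. We allow some minimal elements to be \emph{marked}. Let $L_Z(t)$ count the order preserving maps $f:Z\to\{0,\dots,t\}$ that are positive on the marked elements, and put $h_Z(z)=(1-z)^{d+1}\sum_tL_Z(t)z^t$.

Fix a natural labeling of $Z$ in which the marked elements come first. Each order preserving $f$ is compatible with a unique linear extension $\pi$, meaning that $f$ increases weakly along $\pi$ and strictly at its descents~\cite[Section 3.15]{EC1}. The marks add only the condition $f(\pi_1)>0$ when $\pi_1$ is marked. Therefore
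\begin{equation}\label{eq:des}
h_Z(z)=\sum_\pi z^{K(\pi)},\qquad K(\pi)=\des(\pi)+[\pi_1\text{ is marked}].
\end{equation}
We write $e(Z)=h_Z(1)$ for the number of linear extensions, and $K_Z$ for $K(\pi)$ with $\pi$ uniformly random.

The snakes in the diagram (one for each block) are encoded by
$$\CC=\{c\in\Z^d:\ \ell_i\le c_i<u_i,\ \ c_{i+1}-c_i\in\{0,1\}\text{ for linked }i,i+1\}.$$
For $c\in\CC$ define $Z_c$ as follows. For linked $i,i+1$ put $i\prec i+1$ if $c_{i+1}=c_i$, and $i\succ i+1$ otherwise. Mark a minimal element $i$ if $c_i>\ell_i$. We abbreviate $h_{Z_c}$ to $h_c$, and likewise for other invariants. The next lemma is a half-open form of the subdivision into snakes~\cite{Bid}; compare~\cite[Section 3]{FMP}.

\begin{lem}\label{lem:sum}
We have $h^*_{P_M}=\sum_{c\in\CC}h_c$.
\end{lem}

\begin{proof}
Let $t\ge1$. For an integer point $y$ of $tP_M$ put $c_i=\max(\ell_i,\lceil y_i/t\rceil-1)$. Then $c\in\CC$. The points with a given $c$ are the vectors $tc+f$, where $f:Z_c\to\{0,\dots,t\}$ is order preserving and positive on $\{i:c_i>\ell_i\}$. This set is an order ideal of $Z_c$, so it suffices to require positivity on the marked elements. For $t=0$ only $c=\ell$ contributes.
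\end{proof}

\begin{examp}
For $U_{2,4}$ we have $\CC=\{(0,0,1),(0,1,1)\}$. The posets are $1\prec2\succ3$ without marks and $1\succ2\prec3$ with $2$ marked. They contribute $1+z$ and $z+z^2$.
\end{examp}

The set $\CC$ is closed under componentwise minimum and maximum. A \emph{region} of dimension $d$ is an interval $R$ in the componentwise order of such a set $\CC$. We put $h_R=\sum_{c\in R}h_c$, and let $K_R$ be the random variable with generating function $h_R(z)/h_R(1)$. A \emph{random element} of $R$ is chosen with probability proportional to $e(c)$.

A \emph{flip} changes one coordinate of $c$ by one. Every region is connected by flips. Indeed, let $c\le c'$ be distinct. Then $c$ enters a maximal interval on which $c_i<c'_i$ by a step $0$ and leaves it by a step $1$. So some coordinate in that interval can be raised.

A \emph{row} of a zig-zag poset is a maximal interval $i\prec i+1\prec\dots\prec j$, and a \emph{column} is a maximal interval $i\succ\dots\succ j$; we allow $i=j$. Rows and columns are called \emph{runs}, and the \emph{length} of a run is its number of elements. Each element lies in one row and one column. If $x$ ranges over the lengths of all runs, then $\sum x=2d$ and $\sum(x-1)\le d-1$. Define
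$$S_j(Z)=\sum x^j,\qquad \mu(Z)=\frac d2-\frac{S_2(Z)}{2d},\qquad m(Z)=d-\max x.$$
For a region, let $\mu(R)$ and $m(R)$ be the maxima of $\mu(c)$ and $m(c)$ over $c\in R$. Put $\mu(M)=\mu(\CC)$. Since $(\max x)^2\le S_2\le d\max x+2d$, both posets and regions satisfy
\begin{equation}\label{eq:mum}
m/2-1\le\mu\le m.
\end{equation}

The rows of $Z_c$ are the level sets of $c$ within the blocks. As $c$ is fixed at the ends of each block, the number of rows in a block does not depend on $c$. The vector $a$ of row lengths determines $c$. On a region, it ranges over all positive integer vectors whose partial sums lie between those of the two ends of the region. The same holds for columns, by the symmetry $c_i\mapsto i-c_i$, which dualizes the poset and preserves $e(c)$. A flip moves one element between adjacent rows and between adjacent columns. In particular, \emph{a flip changes $\mu(c)$ by at most $2$}.

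\section{The polynomial of a zig-zag poset}\label{sec:zig}

In this section $Z$ is a marked zig-zag poset with $d$ elements.

\subsection{Log-concavity}
We use the Lorentzian polynomials of Br\"and\'en and Huh~\cite{BH} in the denormalized form of~\cite{BLP}. They were applied to related Ehrhart problems in~\cite{AJ,BFJ}.

\begin{thm}\label{thm:ulc}
The sequence $h_Z(k)/\binom dk$ is log-concave and has no internal zeros. In particular,
\begin{equation}\label{eq:curv}
h_Z(k)^2\ge(1+4/d)\,h_Z(k-1)\,h_Z(k+1).
\end{equation}
\end{thm}

\begin{proof}
Call a homogeneous polynomial $\sum c_\alpha x^\alpha$ \emph{good} if $\sum c_\alpha x^\alpha/\alpha!$ is Lorentzian or zero. We need three facts from~\cite{BH}.
\begin{itemize}
\item Partial derivatives and nonnegative linear substitutions preserve Lorentzian polynomials (see Theorem 2.10 there).
\item Products of good polynomials are good (Corollary 3.8).
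\item A nonnegative form $\sum a_k\xi^k\zeta^{d-k}$ is Lorentzian if and only if $a_k/\binom dk$ is log-concave without internal zeros (Example 2.26).
\end{itemize}
By the first fact, we may extract the coefficient of a power of one variable from a good polynomial. We may also replace each $x^j$ by $(x'^j-x''^j)/(x'-x'')$ with new variables $x',x''$. Finally we may identify two variables. Indeed, if $\deg g=D$, then $g(x,x,\dots)$ is the coefficient of $x_1^Dx_2^D$ in
$$g(x_1,x_2,\dots)\sum_{i=0}^Dx_1^{D-i}x^i\sum_{j=0}^Dx_2^{D-j}x^j.$$

Let $F_i(z_0,z_1)=\sum z_0^{f(i)}z_1^{t-f(i)}$. The sum is over all $t$ and all order preserving $f:\{1,\dots,i\}\to\{0,\dots,t\}$ that are positive on marked elements. Let $G(z)$ be $F_i(z_0,z)$, $F_i(z,z_1)$ or $F_i(z,z)$, according as $i\prec i+1$, $i\succ i+1$, or neither. Write $\delta G=(G(z_0)-G(z_1))/(z_0-z_1)$. Summing over $f(i+1)$ gives $F_{i+1}=\delta(zG)$ if $i+1$ is unmarked, and $F_{i+1}=z_0\,\delta G$ if it is marked.

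Substitute $z=x/y$ with $y=x+\eta$, and similarly for $z_0,z_1$. Then $\delta=(y_0y_1/\eta)\,\partial$, where $\partial$ is the divided difference in $x$ at $x_0,x_1$. Put $(\omega_i(x),\bar\omega_i(x))=(x,y)$ if $i$ is marked, and $(y,x)$ otherwise. Note that the larger element of a cover is unmarked. By induction,
$$F_i=\omega_i(x_0)\,y_1\,N_i(x_0,x_1)/\eta^{i+1},$$
where $N_1=1$ and
$$N_{i+1}=\begin{cases}
\omega_i(x_0)\,\partial\big(\bar\omega_{i+1}(x)N_i(x_0,x)\big)&\text{if }i\prec i+1,\\
\omega_i(x_1)\,\partial\big(\bar\omega_{i+1}(x)N_i(x,x_1)\big)&\text{if }i\succ i+1,\\
\partial\big(\omega_i(x)\bar\omega_{i+1}(x)N_i(x,x)\big)&\text{otherwise.}
\end{cases}$$
Setting $z_0=z_1$ gives $y^dh_Z(x/y)=\omega_d(x)N_d(x,x)$.

Now write $x=q+\xi$ and $y=q+\zeta$, and likewise $x_j=q_j+\xi$ and $y_j=q_j+\zeta$. Then $\partial$ is the divided difference in $q$. In each factor $\omega$ or $\bar\omega$, replace $\xi$ or $\zeta$ by a new variable used nowhere else. Every step of the recursion preserves good polynomials. So the resulting version of $\omega_d(x)N_d(x,x)$, evaluated at $q=0$, is good and multiaffine, hence Lorentzian. Restoring $\xi$ and $\zeta$ shows that $\sum h_Z(k)\xi^k\zeta^{d-k}$ is Lorentzian.
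\end{proof}

\subsection{The mean and the normal limit}
Let $a$ be a vector of row lengths, grouped into blocks. Let $e(a)$ count the linear extensions of the corresponding poset, and put $\Gamma(a)=e(a)\prod a_i!/(\sum a_i)!$. We denote unit vectors by $\mathbf e_i$.

\begin{lem}\label{lem:gamma}
If $a_i\ge2$, then $(1-2/a_i)\Gamma(a)\le\Gamma(a-\mathbf e_i)\le\Gamma(a)$. Consequently $e(a-\mathbf e_i+\mathbf e_j)\ge e(a)(a_i-2)/(a_j+1)$ for $j\ne i$.
\end{lem}

\begin{proof}
Take independent uniform samples $X_i\subset[0,1]$ of sizes $a_i$. Then $\Gamma(a)$ is the probability that $\max X_i>\min X_{i+1}$ for all consecutive rows of a block. Adding a point preserves this event. Deleting a random point of $X_i$ keeps its minimum and maximum with probability $1-2/a_i$.
\end{proof}

\begin{lem}\label{lem:mean}
We have $\E K_Z=\mu(Z)+O(1)$, and for $y\ge0$,
\begin{equation}\label{eq:tail}
\PP(|K_Z-\mu(Z)|\ge y)\le Ce^{-y^2/(Cd)}.
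\end{equation}
\end{lem}

\begin{proof}
Adjacent comparable letters of $\pi$ form an ascent. Swapping adjacent incomparable letters is an involution that exchanges an ascent and a descent at their position. So $\E\des(\pi)=(d-1-N)/2$, where $N$ is the expected number of covers whose elements are adjacent in $\pi$.

A cover in row $i$ has this property with probability $e(a-\mathbf e_i)/e(a)$. By Lemma~\ref{lem:gamma} this lies between $(a_i-2)/d$ and $a_i/d$. The same holds for columns. Hence $N=S_2/d+O(1)$, which gives the mean.

If $\kappa$ is a mode and $i,j\ge0$, then \eqref{eq:curv} gives
$$h_Z(\kappa\pm(i+j))\le e^{-j(j-1)/(2d)}h_Z(\kappa\pm i).$$
Summing over $i$ proves \eqref{eq:tail} with $\kappa$ in place of $\mu(Z)$. It follows that $\kappa=\E K_Z+O(\sqrt d)$, and hence \eqref{eq:tail} holds.
\end{proof}

\begin{lem}\label{lem:clt}
Consider a sequence of marked zig-zag posets with $d\to\infty$, $S_2/d^2\to s_2$ and $S_3/d^3\to s_3$. Then $X=(K_Z-\mu(Z))/\sqrt d$ converges in law to the centered normal distribution of variance
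$$\sigma^2=\tfrac1{12}+\tfrac14s_2^2-\tfrac13s_3.$$
\end{lem}

\begin{proof}
Let $V$ be the set of minimal or maximal elements. Below, products are taken over the runs of length $b+2\ge2$, and $i,j\in V$ denote the ends of the run. We first show that, for $t\ge4$,
\begin{equation}\label{eq:approx}
\frac{d!\,L_Z(t)}{e(Z)\,t^d}=e^{O(d/t)}\prod\prod_{r=1}^b\Big(1+\frac rt\Big).
\end{equation}

Put $g_i=f(i)$ for minimal $i$, and $g_i=t-f(i)$ for the other $i\in V$. Counting the values of $f$ inside each run gives
$$L_Z(t)=\prod\binom{t+b}b\cdot\sum_gT(g),\qquad T(g)=\prod\prod_{r=1}^b\Big(1-\frac{g_i+g_j}{t+r}\Big).$$
The sum is over all $g\in\{0,\dots,t\}^V$ that are positive on marked elements and have $g_i+g_j\le t$ for each run.

Let $F(x)=\prod(1-x_i-x_j)^b$ if $x\in[0,1]^V$ and all $x_i+x_j\le1$, and let $F=0$ elsewhere on $\R_{\ge0}^V$. Then $e(Z)/d!=\int F/\prod b!$. Let $t_i$ be $t$ plus the sum of the numbers $b$ over the runs ending at $i$. Every term satisfies $F(g/t)\le T(g)\le F((g_i/t_i)_i)$.

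Take $x\in\R_{\ge0}^V$. If $g=\lfloor x\rfloor+\mathbf 1$, then $F(g/t)\ge(1-2/t)^dF(x/(t-2))$. If $g=\lfloor x\rfloor$, then $F((g_i/t_i)_i)\le(1+2/t)^dF((x_i/t'_i)_i)$, where $t'_i=(1+2/t)t_i$. Integrate both inequalities over $x$ and use $\sum(t_i-t)\le2d$. This gives $\sum_gT(g)=e^{O(d/t)}t^{|V|}\int F$, which proves \eqref{eq:approx}.

Fix $\theta>0$ and take $t=\lfloor\theta d^{3/2}\rfloor$. The logarithm of the right side of \eqref{eq:approx} is $S_2/(2t)-S_3/(6t^2)+o(1)$. Since $L_Z(t)=\sum_k h_Z(k)\binom{t+d-k}d$, the left side equals $\E\prod_{r=1}^d(1+(r-K_Z)/t)$. Using $d/2-K_Z=S_2/(2d)-X\sqrt d$, the logarithm of this product is
$$\frac{S_2}{2t}-\frac X\theta-\frac1{2t^2}\Big(\frac{S_2^2}{4d}+\frac{d^3}{12}\Big)+O\Big(\frac{1+|X|}{\sqrt d}\Big).$$
By \eqref{eq:tail}, $X$ has uniformly sub-Gaussian tails. Hence $\E e^{-X/\theta}\to e^{\sigma^2/(2\theta^2)}$ for every $\theta>0$, and this determines the limit law.
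\end{proof}

\subsection{A long run}
Suppose that $d\ge12$ and $m=m(Z)\le d/4$. Let $v$ and $v'$ be the bottom and top of the longest run, and let $b=d-m-2$ be the number of its interior elements. Put
$$s(Z)=m+[v\text{ is marked}].$$
Let $Z^\circ$ be the unmarked zig-zag poset formed by the $m$ elements outside this run.

For a linear extension $\pi$ of $Z$, let $\pi^\circ$ be its restriction to $Z^\circ$, and let $\pi^-$ be its restriction to $Z^-=Z^\circ\cup\{v,v'\}$. Let $n$ be the number of letters of $Z^\circ$ between $v$ and $v'$, and put $o=m-n$. The part of $\pi^-$ from $v$ to $v'$ has at least one ascent; write $p+1$ for its number of ascents.

\begin{lem}\label{lem:long}
Let $\pi$ be uniformly random. Then $K_Z$ has the law of $K'-J$, where $K'$ is a function of $\pi$ with $K'\le s(Z)$, equality holds if $o=0$, and
$$\PP(J=j\mid\pi)=\binom pj\binom{b+n-p}{n-j}\Big/\binom{b+n}n.$$
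Moreover $\PP(o\ge j)\le2(2m/d)^j$, and $\pi^\circ$ takes each value with probability at most $2/e(Z^\circ)$.
\end{lem}

\begin{proof}
A map $f$ on $Z^-$ that is compatible with $\pi^-$ and respects the marks is described by $m+3$ nonnegative gaps with sum $t$. Of these, $K(\pi^-)$ are forced to be positive. There are $n+1$ gaps between $v$ and $v'$, of which $q=n-p$ are forced. The map extends to $Z$ in $\binom{f(v')-f(v)+b}b$ ways. Euler's transformation of ${}_2F_1$ gives
$$(1-z)^{b+n+1}\sum_{g\ge0}\binom{g+n}n\binom{g+q+b}bz^g=\sum_j\binom pj\binom{b+q}{n-j}z^{p-j}.$$
So $\pi^-$ contributes $z^{K(\pi^-)}$ times the right side to $h_Z$. Exactly $\binom{b+n}n$ linear extensions of $Z$ restrict to $\pi^-$. This gives the stated law with $K'=K(\pi^-)+p$.

Among the first $m+2$ gaps, $K(\pi^-)$ are forced and $p+1$ are ascents between $v$ and $v'$. Hence $K'\le m+1$. If all gaps before $v$ are forced, then $\pi_1$ is marked and the labels decrease from $\pi_1$ to $v$, so $v$ is marked. This proves $K'\le s(Z)$. If $o=0$, the only other gap among these is the one before $v$, and equality holds.

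Each $\pi^\circ$ can be interleaved with the long run in at most $\binom dm$ ways. It can be interleaved in at least $\binom{d-2}m\ge\frac12\binom dm$ ways, by putting $v$ first and $v'$ last. At most $(j+1)\binom{d-j}{m-j}\le(2m/d)^j\binom dm$ interleavings have $o\ge j$. The last two claims follow.
\end{proof}

Given $\pi$, the variable $J$ is hypergeometric. It is therefore a sum of independent Bernoulli variables~\cite{Pit}, and
\begin{equation}\label{eq:hyp}
\E(J\mid\pi)=\frac{pn}{b+n},\qquad \operatorname{Var}(J\mid\pi)=(1-O(m/d))\,\E(J\mid\pi).
\end{equation}

\section{Typical snakes in a region}\label{sec:typ}

Let $R$ be a region of dimension $d\ge12$, and put $m=m(R)$. A \emph{transfer} replaces a row vector $a$ by $a-\mathbf e_i+\mathbf e_j$. It is \emph{admissible} if the result is again the row vector of an element of $R$. In that case the transfers from $i$ to the rows between $i$ and $j$ are admissible too.

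Let $a^*$ be a row vector of $R$ with the least sum of squares, and let $b^*$ be such a column vector. Put $S_j^*=\sum(a^*_i)^j+\sum(b^*_i)^j$. The next lemma is a standard property of polymatroids, going back to Fujishige~\cite{Fuj}.

\begin{lem}\label{lem:opt}
Let $\phi$ be convex. If no admissible transfer at $a$ decreases $\sum\phi(a_i)$, then $a$ minimizes this sum on $R$. In particular, $a^*$ minimizes it for every convex $\phi$.
\end{lem}

\begin{proof}
Let $a'$ be another row vector. The differences of the partial sums of $a$ and $a'$ form an integer flow along the line of rows, from rows with $a_i>a'_i$ to rows with $a_j<a'_j$. Split it into unit paths without cancellation. Each path is an admissible transfer at $a$. By convexity, $\sum\phi(a'_i)-\sum\phi(a_i)$ is at least the sum of the changes that these transfers cause at $a$.

For the second claim, note that no admissible transfer at $a^*$ has $a^*_j\le a^*_i-2$.
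\end{proof}

Suppose for the moment that $m\le d/4$. Each $c\in R$ has one run of length at least $3d/4$, and its other runs have length at most $m+1$. Since $R$ is connected by flips, the long run is the same row, or the same column, for all $c\in R$. A \emph{shortening} is a flip within $R$ that removes one of its ends. Let $s(R)$ be the maximum of $s(c)$ on $R$.

\begin{lem}\label{lem:short}
Let $m\le d/4$.
\begin{itemize}
\item[a)] A shortening multiplies $e(c)$ by at least $d/(2m+2)$.
\item[b)] If $m(c)=m$, then $s(c)=s(R)$. If $s(c)<s(R)$, then one or two shortenings increase $s(c)$ by exactly one.
\item[c)] A random $c\in R$ satisfies $\PP(m(c)\le m-j)\le(4(m+1)/d)^j$.
\end{itemize}
\end{lem}

\begin{proof}
Part a) follows from Lemma~\ref{lem:gamma}. Write the long run as $[\alpha,\beta]$. Its ends are determined by two partial sums, so each end can be moved inwards, independently of the other, until it reaches its extreme position in $R$.

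For a row with $c_i=r$, the bottom is $\alpha$, and it is marked exactly when $\ell_\alpha<r$. For a column with $i-c_i=r$, the bottom is $\beta$, and it is marked exactly when $\beta-\ell_\beta>r$. In both cases the mark depends only on that end. As the end moves inwards, the mark can only disappear, and at most once. So $s(c)$ is the sum of a function of $\alpha$ and a function of $\beta$, and shortenings increase it by one, with at most one exception that leaves it unchanged. This proves b).

Every $c$ with $m(c)<m$ has a shortening, and every element is a shortening of at most two others. Together with a), this gives c).
\end{proof}

\begin{thm}\label{thm:conc}
Every region $R$ of dimension $d\ge12$ has a set of \emph{typical} elements, of probability at least $1-d^{-10}$, with the following properties.
\begin{itemize}
\item[a)] $0\le S_2(c)-S_2^*\le Cd\log^2d$ and $0\le S_3(c)-S_3^*\le Cd^2\log^2d$.
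\item[b)] If $m\le d/4$ and $m(c)=m$, then $S_2(c)-S_2^*\le Cm\log^2d$.
\end{itemize}
\end{thm}

\begin{proof}
We treat rows; the argument for columns is the same. For integers $x\ge1$ put $T_a(x)=\sum_i\max(a_i-x,0)$. Then $T_a\ge T_{a^*}$ by Lemma~\ref{lem:opt}, and $T_a(1)$ is constant on $R$. Moreover
\begin{equation}\label{eq:T}
\sum_i\binom{a_i}2=\sum_{x\ge1}T_a(x),\qquad \sum_i\log a_i!=\sum_{x\ge1}T_a(x)\log(1+1/x).
\end{equation}
For each power of two $r$ with $2\le r\le d$, let
$$D_r(a)=\sum_{x=r}^{2r-1}\big(T_a(x)-T_{a^*}(x)\big).$$

Fix $r$ and modify $a$ as follows. As long as there is an admissible transfer with $a_i>r$ and $a_j\le a_i-2$, perform one with $|i-j|$ minimal. The sum of squares decreases, so this ends with some vector $a'$. We have $T_{a'}\le T_a$ everywhere. By Lemma~\ref{lem:opt}, $T_{a'}(x)=T_{a^*}(x)$ for all $x\ge r$.

By the minimality of $|i-j|$, all rows strictly between $i$ and $j$ have length at least $r$ at the time of a transfer. A row of length at least $r$ never drops below $r$. Hence every changed row is at distance at most one from a row of $a'$ of length at least $r$.

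There are at most $N=1+2m/r$ rows of that length in $a'$. Indeed, apart from the longest run, each contains at least $r-1$ of the at most $m$ elements outside that run. So the changes are confined to at most $3N$ positions determined by $a'$. Consequently each $a'$ has at most $d^{3N}$ preimages.

By Lemma~\ref{lem:gamma}, raising a coordinate does not decrease $\Gamma$. Lowering one from $x$ to $x'\ge2$ multiplies $\Gamma$ by at least $x'(x'-1)/(x(x-1))\ge d^{-2}$. With \eqref{eq:T} we obtain
$$\frac{e(a')}{e(a)}\ge d^{-6N}\frac{\prod a_i!}{\prod a'_i!}\ge d^{-6N}e^{D_r(a)/(2r)}.$$
Therefore $\PP(D_r\ge y)\le d^{9N}e^{-y/(2r)}$. For $y=(40r+36m)\log d$ this bound equals $d^{-11}$.

Call $c$ typical if $D_r<(40r+36m)\log d$ for all $r$, both for rows and for columns. By \eqref{eq:T}, $\sum a_i^2-\sum(a_i^*)^2=2\sum_rD_r$, which gives the first bound in a). The second follows from Lemma~\ref{lem:opt}, because $x^3$ and $3dx^2-x^3$ are both convex on $[0,d]$.

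In case b) the long run is as short as possible, and all other runs have length at most $m+1$. So $T_a(x)=T_{a^*}(x)$ for $x>m$, and only the scales $r\le m$ contribute.
\end{proof}

\section{Application: unimodality of the $h^*$-vector}\label{sec:uni}

\begin{thm}\label{thm:main}
There is an absolute constant $d_0$ with the following property. If $M$ is a lattice path matroid and $d=\dim P_M\ge d_0$, then the $h^*$-vector of $P_M$ is unimodal. Each of its modes lies within $C(1+\mu(M)/\sqrt d)$ of $\mu(M)$.
\end{thm}

The proof rests on a local statement. It is essential that this statement holds for all regions, and not only for $\CC$.

\begin{prop}\label{prop:local}
There is an absolute constant $A$ such that, for each $B\ge A$, every region $R$ of sufficiently large dimension $d$ has the following properties, where $\mu=\mu(R)$ and $w=1+\mu/\sqrt d$.
\begin{itemize}
\item[(i)] $\PP(|K_R-\mu|\le Aw)\ge3/4$.
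\item[(ii)] $h_R(k)\le h_R(k+1)$ whenever $\mu-Bw\le k\le\mu-Aw$.
\item[(iii)] $h_R(k)$ is unimodal on the window $|k-\mu|\le Bw$.
\end{itemize}
\end{prop}

\begin{proof}
Let $A$ be a large absolute constant and fix $B$. It suffices to show that every sequence of regions with $d\to\infty$ has a subsequence on which (i)--(iii) hold. Put $m=m(R)$ and $\tau=m/\sqrt d$. By \eqref{eq:mum}, $w$ and $1+\tau$ agree up to an absolute factor. Passing to subsequences as needed, we are in one of four cases.

\smallskip
\noindent\emph{Case 1: $m/d\to\varepsilon>0$.}
We may assume $S_j^*/d^j\to s_j$ for $j=2,3$. By Theorem~\ref{thm:conc}, typical elements satisfy $\mu(c)=\mu+O(\log^2d)$. By Lemma~\ref{lem:clt}, $(K_c-\mu)/\sqrt d$ converges in law to a normal distribution of variance $\sigma^2$, along any sequence of typical elements $c$.

We claim that $0<\sigma^2\le2\varepsilon^2$. For a typical $c$, let $x_1\ge x_2\ge\cdots$ be the numbers $(x-1)/d$, with $x$ a run length. Then $\sum x_i\le1$ and $\sum x_i^j\to s_j$. Put
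$$g(r)=\tfrac1{12}+\tfrac14r^4-\tfrac13r^3=\tfrac1{12}(1-r)^2(1+2r+3r^2).$$
We have $s_3\le s_2^{3/2}$, and $s_2\le1-\varepsilon$ by \eqref{eq:mum}. Hence $\sigma^2\ge g(\sqrt{s_2})>0$. We may also assume $x_1\to1-\eta$, where $\eta\le\varepsilon$. Then $s_2\le(1-\eta)^2+\eta^2$ and $s_3\ge(1-\eta)^3$. So $\sigma^2\le g(1-\eta)+\eta^2/2+\eta^4/4\le2\varepsilon^2$. This proves the claim, and (i) follows.

The laws of the $K_c$ are log-concave. Thus convergence in law implies locally uniform convergence of their rescaled mass functions. The logarithms are concave, so their slopes converge too. Hence, uniformly over typical $c$ and over $k$ in the window, $h_c(k)/e(c)$ has order $d^{-1/2}$ and
$$r_c:=\log\frac{h_c(k+1)}{h_c(k)}=\frac{\mu-k}{\sigma^2d}+o(d^{-1/2}).$$

Let $G$ be the sum of the typical $h_c$, and let $\langle\cdot\rangle$ denote the average over typical $c$ with weights $h_c(k)$. By \eqref{eq:curv},
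$$\frac{G(k+1)G(k-1)}{G(k)^2}\le\frac{\langle e^{r_c}\rangle\langle e^{-r_c}\rangle}{1+4/d}=\frac{1+o(1/d)}{1+4/d}.$$
The equality holds because the numerator is an average of terms $\cosh(r_c-r_{c'})$. Also $G(k+1)/G(k)=\langle e^{r_c}\rangle$ exceeds $1$ by an amount of order $d^{-1/2}$ in the range of (ii). The other elements of $R$ change the coefficients in the window by a factor $1+O(d^{-9})$. This proves (ii) and (iii).

\smallskip
In the remaining cases $m=o(d)$. We put $s=s(R)$. By Lemma~\ref{lem:long}, we can generate $K_R=K'-J$ by choosing a random $c\in R$, then $\pi$, then $J$. In particular $K_R\le s$. By Lemmas~\ref{lem:long} and~\ref{lem:short} and Theorem~\ref{thm:conc}, with probability $1-o(1)$ the element $c$ is typical, $m(c)=m$ and $o=0$. On this event $K_R=s-J$.

Whenever $m(c)=m$, removing the long run gives
\begin{equation}\label{eq:circ}
S_2(c)=(d-m)^2+(d-m)+S_2(Z_c^\circ)+O(m+1),
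\end{equation}
where $0\le S_2(Z_c^\circ)\le m^2+m$.

Suppose first that $\tau$ is bounded away from zero. Let $S^\circ$ be the value of $S_2(Z^\circ_c)$ for one typical $c$ with $m(c)=m$, and put
$$\nu=\frac{m^2+S^\circ}{2d},\qquad\text{so that}\qquad \tfrac12\tau^2\le\nu\le(1+o(1))\tau^2.$$
By Theorem~\ref{thm:conc} b) and \eqref{eq:circ}, all typical $c$ with $m(c)=m$ have $S_2(Z_c^\circ)=S^\circ+O(m\log^2d)$, and
\begin{equation}\label{eq:center}
s-\nu=\mu+O(1)+o(\tau).
\end{equation}

On the event above, $n=m$ and $p=m-\des(\pi^\circ)+O(1)$. Apply \eqref{eq:tail} to $Z_c^\circ$, using the last claim of Lemma~\ref{lem:long}. It shows that $p$ differs from $m/2+S^\circ/(2m)$ by an amount of order $\sqrt m$ in probability. By \eqref{eq:hyp}, in probability,
\begin{equation}\label{eq:J}
\E(J\mid c,\pi)=\nu+o(\tau),\qquad \operatorname{Var}(J\mid c,\pi)=(1+o(1))\nu.
\end{equation}

\smallskip
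\noindent\emph{Case 2: $m=o(d)$ and $\tau\to\infty$.}
By \eqref{eq:J} and the central limit theorem for Bernoulli sums, $(K_R-s+\nu)/\sqrt\nu$ converges to a standard normal variable. With \eqref{eq:center} this gives (i).

Since $m\ge\sqrt d$, outside an event of probability $O(d^{-10})$ we have
$$m(c)\ge m/2,\qquad o\le m/100,\qquad \des(\pi^\circ)\le0.6\,m(c).$$
This follows from Lemma~\ref{lem:short} c), Lemma~\ref{lem:long} and \eqref{eq:tail}. In that situation $n\ge p\ge m(c)-2-\des(\pi^\circ)-o\ge m/6$. So the conditional variance of $J$ is at least $\tau^2/C$.

A Bernoulli sum of variance $V$ has characteristic function of modulus at most $e^{-2V\theta^2/\pi^2}$ on $[-\pi,\pi]$. Hence on this interval
$$|\E e^{i\theta K_R}|\le e^{-\tau^2\theta^2/C}+O(d^{-10}).$$
Let $P(k)=\PP(K_R=k)$, let $\Delta$ be the forward difference, and let $\varphi$ be the standard normal density. Fourier inversion and dominated convergence give, uniformly in $k$,
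$$\nu^{(j+1)/2}\Delta^jP(k)=\varphi^{(j)}\Big(\frac{k-s+\nu}{\sqrt\nu}\Big)+o(1),\qquad j=0,1,2.$$
The case $j=1$ gives (ii). Part (iii) follows from $\varphi'^2-\varphi\varphi''=\varphi^2>0$ and the identity
$$P(k)^2-P(k-1)P(k+1)=\Delta P(k)\,\Delta P(k-1)-P(k)\,\Delta^2P(k-1).$$

\smallskip
\noindent\emph{Case 3: $\tau\to\tau_0\in(0,\infty)$.}
We may assume $\nu\to\nu_0$, where $\tau_0^2/2\le\nu_0\le\tau_0^2$. By \eqref{eq:J}, $J$ is conditionally a Bernoulli sum whose mean and variance both tend to $\nu_0$. So $s-K_R$ converges to a Poisson variable of mean $\nu_0$.

The Poisson mass function is strictly log-concave, and it is strictly decreasing to the right of $\nu_0$. The window has bounded length, and $h_R(k)=0$ for $k>s$. With \eqref{eq:center}, this gives (i)--(iii).

\smallskip
\noindent\emph{Case 4: $\tau\to0$.}
By Lemma~\ref{lem:long} and \eqref{eq:hyp}, $h_c$ has degree $s(c)$ and leading coefficient $(1-o(1))e(c)$, uniformly for $c\in R$. Hence $\PP(K_R=s)\to1$. By \eqref{eq:circ} and \eqref{eq:mum} we have $s=\mu+O(1)$, which gives (i).

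By log-concavity, each $h_c$ is nondecreasing up to its degree. So for $k<s$ and large $d$,
$$h_R(k+1)-h_R(k)\ge\frac13\sum_{s(c)=k+1}e(c)-\sum_{s(c)=k}e(c).$$
By Lemma~\ref{lem:short}, one or two shortenings send each $c$ in the second sum to an element of the first. This map is at most five-to-one, and it multiplies $e(c)$ by at least $d/(2m+2)\to\infty$. So $h_R$ is nondecreasing up to its degree $s$, which proves (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $A'=3A+4$ and apply Proposition~\ref{prop:local} with $B=A'+4$. Take $d$ so large that the proposition holds and $d>A'^2$. Then $w\ge1/2$ for every region. The functions
$$k_\pm(\mu)=\mu\pm A'(1+\mu/\sqrt d)$$
are increasing, and $k_-$ has slope at most one.

First apply (i) to a region $\{c\}$. If a mode of the unimodal sequence $h_c$ were further than $3Aw+1$ from $\mu(c)$, then the terms between that mode and the interval in (i) would have mass at least $3/4$ as well. This is impossible. So every mode of $h_c$ lies in
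\begin{equation}\label{eq:mode}
[\,k_-(\mu(c))+1,\ k_+(\mu(c))-1\,].
\end{equation}
Since $\mu(c)\le\mu(M)$, Lemma~\ref{lem:sum} gives
\begin{equation}\label{eq:upper}
h^*_k\ge h^*_{k+1}\qquad\text{for all }k\ge k_+(\mu(M)).
\end{equation}

Next we prove, by induction on $|R|$, that every region $R\subseteq\CC$ satisfies
\begin{equation}\label{eq:lower}
h_R(k)\le h_R(k+1)\qquad\text{for all }k\le k_-(\mu(R)).
\end{equation}
If $|R|=1$, this follows from \eqref{eq:mode}. If $k\ge k_-(\mu(R))-2$, it follows from (ii).

Otherwise choose $c\in R$ with $\mu(c)=\mu(R)$, and a flip $c'\in R$ of $c$. Suppose that they differ in coordinate $i$, where they take the values $r$ and $r+1$. Split $R$ into the set $R'$ where the $i$th coordinate is at most $r$ and the set $R''$ where it is at least $r+1$. Both are smaller regions. One contains $c$ and the other contains $c'$, so
$$\mu(R'),\ \mu(R'')\ge\mu(R)-2.$$
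Hence $k\le k_-(\mu(R'))$ and $k\le k_-(\mu(R''))$. Since $h_R=h_{R'}+h_{R''}$, the induction hypothesis gives \eqref{eq:lower}.

Take $R=\CC$. Suppose that $h^*_k>h^*_{k+1}$ and $h^*_l<h^*_{l+1}$ for some $k<l$. By \eqref{eq:upper} and \eqref{eq:lower}, we have $k_-(\mu(M))<k<l<k_+(\mu(M))$. Then $k,\dots,l+1$ all lie in the window of (iii), a contradiction. So the $h^*$-vector is unimodal. The bound on its modes follows from (i), as in the proof of \eqref{eq:mode}.
\end{proof}

\begin{rem}
The four cases also give the limit laws of the normalized $h^*$-vector along any sequence of LPMs with $d\to\infty$. If $\mu(M)/\sqrt d\to\infty$, it is asymptotically normal. If $\mu(M)/\sqrt d$ has a finite positive limit, then, read backwards from its last nonzero entry, it converges along subsequences to Poisson laws. If $\mu(M)/\sqrt d\to0$, it concentrates on that last entry.
\end{rem}

\section{Concluding remarks}\label{sec:end}

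Up to lattice equivalence, there are finitely many LPM polytopes of each dimension. So Theorem~\ref{thm:main} reduces the conjecture of De Loera, Haws and K\"oppe for this class to finitely many polytopes. Our proof passes to subsequences and gives no value of $d_0$. We expect that a direct quantitative version would give a value far beyond the reach of computation.

We obtain log-concavity of $h^*_{P_M}$ only near the mean. The stopping argument adds up monotone sequences, and it does not preserve log-concavity. Whether the whole $h^*$-vector of an LPM is log-concave is not decided here.

The conjecture for arbitrary matroids remains open. The stopping argument uses three ingredients: unimodal cells, a local statement valid for all intermediate regions, and cuts that change the mean only slightly. Positroids are a natural next class in which to look for them, since their polytopes have subdivisions into polytopes of series-parallel matroids. A first step would be an analogue of Theorem~\ref{thm:ulc} for these cells.

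\end{document}
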